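\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Many-electron states in a gated 2D island: the largest bunch allowed by the Coulomb repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many electrons can enter a gated two-dimensional island at one value of the Fermi energy when the only interaction is the screened Coulomb repulsion. A bunch of any size $k\ge2$ is carried by a cluster of $5k-6$ localized states. For $N$ states in an island of size $R$, the largest bunch is found up to a constant factor for all $N$, $R$ and distances $d$ to the gate. For a large convex island of area $A$ and $N\to\infty$ we also find the coefficient, $k_{\max}^2\simeq NA/[4\pi d^2\ln(R/d)]$.
\end{abstract}
\maketitle

Capacitance spectroscopy of a GaAs dot resolves the arrival of individual electrons at localized states (LS's) lying close to a metallic electrode. In the experiment of Ref.~\cite{ash} a few peaks corresponded to two electrons arriving at the same gate voltage. Later measurements \cite{zhit} revealed bunches of two to six closely spaced peaks, and in large dots two or even three peaks coincided exactly. Pairing by repulsion alone has since been engineered in a nanotube device \cite{hamo}.

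Raikh, Glazman and Zhukov \cite{rgz} showed that electrostatics is enough to produce a double peak. In their model each LS is a point that has a level $\varepsilon_i$ and holds at most one electron. An electrode at a distance $d$ from the plane of the LS's turns the repulsion into
\begin{equation}\label{1}
V(r)=\frac{K(r)}{r},\qquad K(r)=1-\frac{r}{\sqrt{r^2+4d^2}},
\end{equation}
in units with $e^2/\kappa=1$. They proved that two or three LS's never give a double peak, found a cluster of four that does, and estimated the portion of such peaks. Four-site examples for hard-core and power-law repulsion are due to Lieb \cite{lieb} and Ayers \cite{ayers}. Putnam and Raikh \cite{put} obtained a triple peak with five LS's and asked whether larger bunches exist. Bunching of mobile electrons in a Wigner crystal island was studied in \cite{koul}.

For the bare $1/r$ law, Di Marino, Lewin and Nenna \cite{dln1,dln2} found a six-site cluster that skips one occupation number, and molecular examples have followed \cite{gonz,gould}. By nesting small copies of their cluster they obtained a jump of $k=2^j$ electrons on $N=6^j$ sites, that is, $k\approx N^{0.387}$. They also proved an upper bound of square-root order. The nested clusters work with a gate too, if they are much smaller than $d$, and to our knowledge they give the fastest growth of $k$ published so far. However, they make no use of the screening, and the square-root bound does not cover the interaction (\ref{1}).

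Here we find the size of the largest bunch in the model of Ref.~\cite{rgz}. Let $E^n$ be the lowest energy of $n$ electrons. A $k$-fold peak occurs at the Fermi energy $E_F$ if $E^n-nE_F$ is minimal at two values of $n$ that differ by $k$, and at no value between them. Let $k_{\max}$ be the largest such $k$ over all positions and levels of at most $N$ LS's in a given island. Below, $c$ and $C$ are positive absolute constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. We prove three statements.

(\emph{i}) For every $k\ge2$ there is a cluster of $5k-6$ LS's with a $k$-fold peak.

(\emph{ii}) For a square island of side $R$, and all $N$, $R$ and $d$,
\begin{equation}\label{2}
k_{\max}\asymp\min\{N,\sqrt{N\xi}\,\},\qquad \xi=1+\frac{R^2}{d^2\ln(2+R/d)} .
\end{equation}

(\emph{iii}) For a convex island $\Omega$ of area $A$ and diameter $R$,
\begin{equation}\label{3}
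\Lambda_-\le\liminf_{N\to\infty}\frac{N}{k_{\max}^2}\le\limsup_{N\to\infty}\frac{N}{k_{\max}^2}\le\Lambda_+ .
\end{equation}
Here, with $A(\rho)$ the area of the $\rho$-neighborhood of $\Omega$,
\begin{equation}\label{4}
\Lambda_-=\int_0^\infty\frac{4\pi d^2\rho^5\,d\rho}{(\rho^2+d^2)^3A(\rho)},\qquad
\Lambda_+=\frac1{A^2}\int_\Omega\!\int_\Omega K(|{\bf r}-{\bf r}'|)\,d{\bf r}\,d{\bf r}' .
\end{equation}
For a fixed shape and $R/d\to\infty$ the two bounds have the same leading term,
\begin{equation}\label{5}
\Lambda_\pm=\frac{4\pi d^2}{A}\left[\ln\frac Rd+O(1)\right].
\end{equation}

We begin with a criterion that does not involve the levels. It is a form of the exchange and half-filling arguments of \cite{dln1}. Attach a charge $\sigma_i=\pm1$ to each LS. For a division of the cluster into parts $S$ and $\bar S$, the attraction between the parts is
\begin{equation}\label{6}
W(S)=-\sum_{i\in S}\sum_{j\in\bar S}\sigma_i\sigma_jV_{ij},\qquad V_{ij}=V(r_{ij}).
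\end{equation}
We call the cluster \emph{bound} if $W(S)>0$ whenever both parts are nonempty.

A bound cluster of total charge $k>0$ gives a $k$-fold peak. To see this, choose
\begin{equation}\label{7}
\varepsilon_i=E_F-\tfrac12\sum_{j\ne i}V_{ij}
\end{equation}
and write the occupation numbers as $n_i=(1+s_i)/2$. The energy counted from $E_F$ is then $\frac14\sum_{i<j}V_{ij}s_is_j$ plus a constant. Starting from $s=\sigma$ and reversing the signs on $S$ raises it by $W(S)/2$. So the only ground states are $s=\pm\sigma$, and their electron numbers differ by $k$.

Conversely, let $n_i$ and $n_i'$ be the ground states on the two sides of a $k$-fold peak. Keep only the LS's with $\sigma_i=n_i'-n_i\ne0$, so that $\sum_i\sigma_i=k$. Form one trial state by changing $n_i$ to $n_i'$ on $S$ alone, and another by doing so on $\bar S$ alone. The sum of their energies exceeds the sum of the two ground-state energies by $W(S)$. Hence $W(S)\ge0$ for every $S$.

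This necessary condition forbids bunches that are too large. Cut the cluster by a straight line and integrate over all lines, as was done for the bare Coulomb law in \cite{fkn,dln1}. The measure of the lines separating two points is proportional to their distance, so $\sum_{i<j}\sigma_i\sigma_jK(r_{ij})\le0$. Since $K(0)=1$,
\begin{equation}\label{8}
\sum_{i,j}\sigma_i\sigma_jK(r_{ij})\le N .
\end{equation}
Let $A_\rho(r)$ be the overlap area of two discs of radius $\rho$ whose centers are $r$ apart. Then
\begin{equation}\label{9}
K(r)=\int_0^\infty\frac{4d^2\rho}{\pi(\rho^2+d^2)^3}\,A_\rho(r)\,d\rho .
\end{equation}
Indeed, $A_\rho'(r)=-\sqrt{4\rho^2-r^2}$ for $r<2\rho$, so both sides have the derivative $-4d^2(r^2+4d^2)^{-3/2}$, and both vanish at infinity.

If $q({\bf z})$ is the charge in the disc centered at ${\bf z}$, then $\sum_{i,j}\sigma_i\sigma_jA_\rho(r_{ij})=\int q^2d{\bf z}$. We have $\int q\,d{\bf z}=\pi\rho^2k$, and $q$ vanishes outside a set of area $A(\rho)$. The Schwarz inequality gives $\int q^2d{\bf z}\ge(\pi\rho^2k)^2/A(\rho)$. Therefore, for every $N$,
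\begin{equation}\label{10}
k^2\Lambda_-\le N .
\end{equation}
This is the first inequality in (\ref{3}). For a square, put $R_1=\max(R,d)$ and keep only $d<\rho<2R_1$ in (\ref{4}), where $A(\rho)\le25R_1^2$. This gives $\Lambda_-\ge c/\xi$. Together with $k\le N$, it proves the upper bound in (\ref{2}).

The remaining inequalities require bound clusters. The simplest is a comb. In units of a length $a\ge8d$, place LS's at the points $(x,0)$ with $x=-1,0,\dots,4k-7$, and give them the charge $+1$ for odd $x$ and $-1$ for even $x$. Add teeth of charge $+1$ at $(4j,1)$ with $j=0,\dots,k-2$. There are $5k-6$ LS's, and the total charge is $k$.

The pairs at unit distance, which we call bonds, form a tree, and each bond joins opposite charges. If a division separates two like charges, it cuts a bond on the path between them. Define the load of a bond as the sum of $V_{ij}$ over all pairs of like charges whose path uses that bond. Dropping the attraction of all pairs other than bonds, we get
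\begin{equation}\label{11}
W(S)\ge\sum_{\text{cut bonds}}[V(a)-\text{load}] .
\end{equation}
We use $(1-3d^2/r^2)\,2d^2/r^3\le V(r)\le2d^2/r^3$ and measure energies in units of $2d^2/a^3$. Then $V(a)>0.95$. The load of the bond holding a tooth is at most
\[
2\sum_{m\ \rm odd}(m^2+1)^{-3/2}+2\sum_{j\ge1}(4j)^{-3}
\le2\left[2^{-3/2}+\tfrac78\zeta(3)-1\right]+\tfrac1{32}\zeta(3)<0.85 ,
\]
where $m$ runs over positive integers.

A bond on the axis is used by at most $m$ pairs on the axis at an even distance $m$, and by at most $j$ pairs of teeth at a distance $4j$. It is also used by at most $(m+1)/2$ tooth--axis pairs with an odd horizontal offset $m$, because the tooth must then stand on one of $2m$ consecutive positions. Its load is therefore at most
\[
\frac{\pi^2}{24}+\frac{\pi^2}{384}+2^{-3/2}+\frac12\left[\frac{\pi^2}{8}+\frac78\zeta(3)-2\right]<0.94 .
\]
Here the terms with odd $m\ge3$ were bounded by $(m^{-2}+m^{-3})/2$. Every term in (\ref{11}) is positive, which proves (\emph{i}).

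A comb needs an island of length proportional to $k$. In a smaller island the repulsion between distant parts must be balanced by stronger links, and we need a way to handle the cancellations between alternating charges. We use the decomposition of a potential into balls \cite{hs}.

The overlap volume of two three-dimensional balls of diameter $\ell$ is $v_\ell(r)=\frac{\pi}{12}(\ell-r)^2(2\ell+r)$ for $r<\ell$, and $v_\ell''=\pi r/2$ there. Differentiating twice, one verifies that $V(r)=\int_0^\infty w(\ell)v_\ell(r)\,d\ell$ with $w=-(2/\pi)(V''/\ell)'$. With $u=1-K(\ell)$ this weight is
\begin{equation}\label{12}
w=\frac{2}{\pi\ell^5}\left[8(1-u^7)+u^3(1-u^2)(1+7u^2)\right],\qquad 0<w\le\frac{CK(\ell)}{\ell^5}.
\end{equation}
In particular, $V$ is decreasing and convex. Let $q_S$ and $q_{\bar S}$ be the charges of the two parts inside the ball centered at ${\bf z}$, and let $q=q_S+q_{\bar S}$. Then
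\begin{equation}\label{13}
W(S)=\int_0^\infty w(\ell)\,d\ell\int d^3z\,(-q_Sq_{\bar S}).
\end{equation}
The integrand equals $q_S^2-qq_S$. As the charges are integers, it satisfies
\begin{equation}\label{14}
-q_Sq_{\bar S}\ge0\ \ \text{if } |q|\le1,\qquad -q_Sq_{\bar S}\ge-\frac{q^2}4,\qquad -q_Sq_{\bar S}\ge-|q||q_S| .
\end{equation}

Our links are \emph{wires}, that is, straight rows of LS's with alternating charges. Their stability comes from convexity, as in Hubbard's one-dimensional lattice \cite{hub}. A \emph{wall} is a gap between neighbors on a wire that belong to different parts. A ball that contains LS's of a single wire has $|q|\le1$ and never contributes negatively.

The balls with $\ell<\ell_0$ generate the potential $U=\int_0^{\ell_0}wv_\ell\,d\ell$. It vanishes for $r\ge\ell_0$, and below $\ell_0$ it has $U''(r)=V''(r)-(r/\ell_0)V''(\ell_0)\ge0$. Thus $U''=[1+o(1)]\,2/r^3$ as $r/\ell_0$ and $r/d$ tend to zero. Writing $U$ as a double integral of $U''$, we find that the pairs on one wire contribute
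\[
\iint_{t<t'}U''(t'-t)\,(-q_Sq_{\bar S})\,dt\,dt' ,
\]
where the charges are now those in the interval $[t,t']$ of the line. All contributions are nonnegative.

Let the spacing be $a[1+o(1)]$ over any fixed number of consecutive LS's, with $a/\ell_0$ and $a/d$ tending to zero. The intervals containing exactly a given group of $j\ge2$ consecutive LS's then have total weight at least
\[
\frac{1-o(1)}{a}\left(\frac1{j-1}-\frac2j+\frac1{j+1}\right)=\frac{2-o(1)}{j(j^2-1)a}.
\]
The group with $j=2$ that straddles a wall has $-q_Sq_{\bar S}=1$. Suppose next that the wire has only one wall, and that the number of LS's on each side of it tends to infinity. For each even $j$ there are $j/2$ groups with an odd number of LS's on either side of the wall, and each has $-q_Sq_{\bar S}=1$. Since $\sum_{j\ \rm even}(j^2-1)^{-1}=1/2$, the gain in $W$ is at least
\begin{equation}\label{15}
\frac{1-o(1)}{3a}\ \ \text{for each wall},\qquad \frac{1-o(1)}{2a}\ \ \text{for a sole wall far from the ends}.
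\end{equation}

We now assemble wires into a mesh that attains (\ref{2}). Take a square array of $(LM+1)^2$ cells of side $h$, with total side $R'=(LM+1)h$. Keep the cells in every $M$th row and every $M$th column, starting with the first. We require either $h=d$, or $M=1$ and $h\le d$.

Put an LS of charge $-1$ at each vertex of the kept cells. On each of their edges put a wire with constant spacing $a$ and charge $+1$ at both ends, stopping at a distance $s$ from the two vertices. The total charge is the number of edges minus the number of vertices. By Euler's formula this is the number of bounded faces minus one. It is thus at least $L^2M$, and it equals $(L+1)^2-1$ for $M=1$. There are at most $32L^2M$ edges.

We take $a/s$ between $\theta/2$ and $\theta$, where $\theta$ is a small absolute constant, and $s/h$ below another small absolute constant. In addition to the walls inside wires, we count a \emph{junction wall} when a vertex and the adjacent end of a wire belong to different parts. The mesh is connected, so the total number of walls $\nu$ is at least one.

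Consider first the balls with $\ell<h$. Those with $\ell<s$ meet at most one wire or vertex. By (\ref{15}) they give at least $1/(4a)$ for each wall inside a wire. Any other ball that meets only one wire or vertex may be dropped. Each remaining ball meets two or more members of a unique \emph{star}, by which we mean a vertex together with its wires. Such a ball has $\ell\ge s$ and $|q|\le5$, and its center is within $2\ell$ of the vertex. By (\ref{12}) and (\ref{14}), the balls of one star contribute at least $-C\int_s^\infty\ell^{-2}d\ell=-C/s$. We use this estimate when a wire of the star has a wall inside it.

When no wire of the star has such a wall, its balls contribute the sum of the attractions between members lying in different parts. To evaluate these we use
\[
\left|\sum_{i=0}^{2j}(-1)^if(t_0+ia)-\frac{f(t_0)+f(t_0+2ja)}2\right|\le\frac a2\int_{t_0}^{t_0+2ja}|f''|\,dt ,
\]
which follows by grouping the terms into second differences. We apply it once for a vertex and a wire, and in both variables for two wires. The spatial derivatives of $V$ of order $i\le4$ are bounded by $Cr^{-1-i}$, and $V(r)=1/r+O(1/h)$ because $h\le d$. Removing the balls with $\ell\ge h$ changes each attraction by at most $C\int_h^\infty\ell^{-2}d\ell=C/h$. Up to errors $O(a/s^2+1/h)$, the attractions are therefore
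\[
\frac1{2s},\qquad -\frac1{4\sqrt2\,s},\qquad -\frac1{8s}
\]
for the vertex and a wire, for two perpendicular wires, and for two opposite wires. In other words, the end of a wire acts as half a charge.

A wire separated from its vertex is repelled by at most two perpendicular wires and one opposite wire. Since $\frac12-\frac1{2\sqrt2}-\frac18>0.021$, each junction wall of such a star gains at least $1/(50s)$.

A wall inside a wire affects two stars, which have at most eight junction walls. For small $\theta$ its gain $1/(4a)$ covers the loss $2C/s$ and leaves $1/(50s)$ for each of these nine walls. Altogether,
\begin{equation}\label{16}
W_{\ell<h}\ge\frac{\nu}{50s}.
\end{equation}

Now let a ball with $\ell\ge h$ meet the mesh. The cells of the array that it touches lie in a square block of $m\times m$ cells of the array, with $m\le3\min(\ell,R')/h$. Call the portions of the kept rows and columns within the block \emph{strips}. Each strip is connected and has at most $Cm$ wires and vertices. The numbers of horizontal and vertical strips are at most $1+m/M$ and differ by at most one. Hence $|q|\le Cm(1+m/M)$.

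Let $\nu'$ be the number of walls on the strips. We claim that one of the two parts meets at most $9\nu'$ strips. A wall belongs to at most four strips, and every horizontal strip shares a cell with every vertical one. If there are wall-free strips of both directions, all wall-free strips lie in the same part, and the other part meets at most $4\nu'$ strips. Otherwise every strip of one direction has a wall, and there are at most $8\nu'+1$ strips in all. This proves the claim for $\nu'\ge1$. For $\nu'=0$ the single strip lies in one part, and the claim holds as well.

Name that part $S$. A wire with $j$ walls contributes at most $j+1$ to $|q_S|$, so $|q_S|\le Cm\nu'$. A given wall is counted in $\nu'$ only for centers within $C\ell$ of it. The last inequality in (\ref{14}) then gives
\begin{equation}\label{17}
W_{\ell\ge h}\ge-C\nu\int_h^\infty\frac{K(\ell)}{\ell^2}\,m^2\left(1+\frac mM\right)d\ell
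\ge-\frac{C\nu}{h}\left[1+\frac{I(R')}{Mh^2}\right],
\end{equation}
where $I(R)=\int_0^RK(\ell)\,\ell\,d\ell\asymp R^2/\xi$.

To obtain the second inequality, note that the monotonicity of $K$ gives $\int_0^\infty K\ell^{-2}\min(\ell,R')^3d\ell\le3I(R')$, which bounds the term $m^3/M$. For $M=1$ the term $m^2$ is no larger than that one. For $h=d$ it contributes at most $C/h$, because $\int_0^\infty K\,d\ell=2d$.

By (\ref{16}) and (\ref{17}), the mesh is bound if we choose $h/s=C[1+I(R')/(Mh^2)]$ with $C$ large enough. A wire has at most $Ch/s$ LS's, and $R'\le2LMh$. The number of LS's is thus
\begin{equation}\label{18}
N\le C\left[L^2M+\frac{I(R')}{h^2}L^2\right]\le C\left[L^2M+(L^2M)^2\frac{I(R')}{R'^2}\right].
\end{equation}

It remains to fit a mesh of charge at least $k$ into the island. Put $X=R/(4d)$. If $k\ge X^2$, take $M=1$, $L=\lceil\sqrt k\,\rceil$ and $h=\min\{d,R/(L+1)\}$. If $X\le k<X^2$, take $h=d$, $L=\lceil k/X\rceil$ and $M=\lceil k/L^2\rceil$. In both cases $k\le L^2M\le5k$ and $R/8\le R'\le R$, so (\ref{18}) gives $N\le C(k+k^2/\xi)$. In the remaining case $k<X$, take $h=d$, $L=1$ and $M=k$. Then $R'\le R$ and $I(R')\le2dR'$, so $N\le Ck$. Solving for $k$, and using $k_{\max}\ge1$, we obtain the lower bound in (\ref{2}). This proves (\emph{ii}).

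The derivation also holds for $d=\infty$ and $M=1$. For the bare Coulomb law it provides bound clusters of charge $Q=(L+1)^2-1$ with at most $CQ^2$ LS's. These will serve as heavy charges in the proof of (\emph{iii}). The idea is to join each pair of heavy charges by a straight link just strong enough to balance their repulsion, so that all the straight cuts behind (\ref{8}) are nearly marginal.

Fix $0<\delta<1$ and an integer $J\ge2$. Averaging over $J$ independent uniform points of $\Omega$ shows that there are interior points ${\bf y}_\alpha$, no three of them collinear, with $\sum_{\alpha\ne\beta}K(|{\bf y}_\alpha-{\bf y}_\beta|)\le J^2\Lambda_+$. Join every pair by a segment and regard the crossings as additional vertices. Each edge $b$ of the resulting connected plane graph lies on exactly one segment $\alpha\beta$. Put $V_b=V(|{\bf y}_\alpha-{\bf y}_\beta|)$ and $B=4\max_bV_b$. With $|b|$ the length of the edge,
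\begin{equation}\label{19}
2\sum_bV_b|b|\le J^2\Lambda_+ .
\end{equation}
On each edge choose a continuous function $p_b$ that equals $6B$ within a distance $\eta<|b|/2$ of the ends and satisfies
\begin{equation}\label{20}
2(1+\delta)V_b\le p_b\le6B,\qquad \int_bp_b\le2(1+2\delta)V_b|b| .
\end{equation}
This is possible for small $\eta$. All these data are now kept fixed.

For the moment allow point charges $Q_v=Q$ at the points ${\bf y}_\alpha$ and $Q_v=Q'$ at the crossings. We let $Q,Q'\to\infty$ with $Q'/Q\to0$. On each edge put a wire with charge $-1$ at both ends, stopping at the distance $r_v=Q_v/(BQ^2)$ from the vertex $v$. Its LS's divide the integral of $p_b$ into equal parts, and their number is $Q^2\int_bp_b+O(1)$. The local spacing is then $[1+o(1)]/(Q^2p_b)$. We estimate the three kinds of terms in $W(S)$, with errors uniform in $S$.

For the pairs of LS's on wires, use (\ref{13}) with $\ell_0$ a small fixed multiple of $Q'/Q^2$. A ball with $\ell<\ell_0$ then meets at most one wire, and (\ref{15}) applies because $\ell_0Q^2\to\infty$. A larger ball can contribute negatively only if it meets two wires. Its center is then within $O(\ell)$ of a vertex, and its $|q|$ is at most the fixed number of wires. By (\ref{14}) the total loss is $O(1/\ell_0)=o(Q^2)$.

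For a vertex $v$ and a wire, split the LS's of the wire that are separated from $v$ into maximal runs of consecutive LS's. If the wire does not end at $v$, the potential of $v$ along it is $O(Q)$ and has at most two monotonic pieces. Each run then contributes $O(Q)$.

If the wire ends at $v$, the sum over a run is alternating with decreasing terms. A run that starts at the end next to $v$ is attracted. A run that starts after a wall at a distance $t$ from $v$ costs at most $Q_v/t$. This is at most $BQ^2$ for $t<\eta$, and $O(Q)$ otherwise. Finally, suppose that the whole wire is separated from $v$. Its LS's are equally spaced for $t<\eta$, and convexity gives $V(t)-V(t+a)\ge[V(t)-V(t+2a)]/2$. Summing over consecutive pairs, we find an attraction of at least $Q_v[V(r_v)-O(1)]/2=[B/2-o(1)]Q^2$.

Call an edge broken if it has a wall of either kind. Collecting the above terms edge by edge, we find that a broken edge gains at least
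\begin{equation}\label{21}
[1+\delta-o(1)]\,Q^2V_b .
\end{equation}
With junction walls only, this follows from $B/2\ge2V_b$. A wall inside the wire within $\eta$ of an end gains $[2B-o(1)]Q^2$ by (\ref{15}) and loses at most $[B+o(1)]Q^2$ to the vertices, which leaves more than (\ref{21}). Any other wall inside the wire gains at least two thirds of (\ref{21}), so two such walls suffice. If there is only one, the second estimate in (\ref{15}) gives (\ref{21}).

The pairs of vertices contribute $-Q^2V(|{\bf y}_\alpha-{\bf y}_\beta|)$ for each separated pair $\alpha\beta$, plus $o(Q^2)$. The segment of such a pair contains a broken edge, and different segments have no edge in common. At least one edge is broken, so
\begin{equation}\label{22}
W(S)\ge\left[\delta\min_bV_b-o(1)\right]Q^2>0 .
\end{equation}

We now replace each point charge by a small copy of the bare Coulomb mesh of the same charge, in the manner of the nesting in \cite{dln1}. As the copies shrink, $W(S)\to+\infty$ for every division that splits one of them. For every other division $W(S)$ tends to its point-charge value. Small enough copies therefore give a bound cluster of unit charges in $\Omega$. By (\ref{19}) and (\ref{20}) it has
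\[
k=[J+o(1)]\,Q,\qquad N\le\left[(1+2\delta)J^2\Lambda_++CJ+o(1)\right]Q^2 .
\]
The ratio of consecutive available values of $Q$ tends to one, so $\limsup N/k_{\max}^2\le(1+2\delta)\Lambda_++C/J$. Letting $\delta\to0$ and $J\to\infty$ completes the proof of (\ref{3}).

To obtain (\ref{5}), note that $\Lambda_+\le2\pi I(R)/A$ and $I(R)=2d^2[\ln(R/d)+O(1)]$. For a convex island of fixed shape, $A(\rho)=A[1+O(\rho/R)]$ when $\rho\le R$. Keeping only $d<\rho<R$ in (\ref{4}) gives $\Lambda_-\ge(4\pi d^2/A)[\ln(R/d)-O(1)]$. Since $\Lambda_-\le\Lambda_+$, this proves (\emph{iii}).

A bunch that required exact tuning would never occur in a disordered sample, so we also estimate the phase volume of the combs with $a=8d$. The proof of (\emph{i}) has a margin that does not depend on $k$. It survives independent displacements of the LS's by a small fixed fraction of $d$, and still gives $W(S)\ge w_0\nu$, where $\nu$ is the number of cut bonds and $w_0=c/d$.

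The levels may be varied as well. Start from (\ref{7}) and, for each bond, add a number $\phi_b$ with $|\phi_b|<w_0/2$ to the levels at both of its ends. The ends have opposite charges, so the states $\pm\sigma$ stay degenerate. The energy of any other state relative to them changes by less than $w_0\nu/2$, so the peak persists. The linear map from $E_F$ and the $N-1$ numbers $\phi_b$ to the $N$ levels has determinant $\pm k$. This is because the maximal minors of the incidence matrix of a tree are $\pm1$ and its left null vector is $\sigma$.

Let $g$ be the density of LS's per unit area and energy. As in \cite{rgz}, we measure the portion of $k$-fold peaks by $g^{N-1}$ times the phase volume of an isolated cluster, at a fixed position of one LS and of the peak. In ordinary units the combs alone give
\begin{equation}\label{23}
{\cal P}_k\ge\left(c\,g e^2d/\kappa\right)^{5k-7}.
\end{equation}
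For $k=2$ this is the cubic law of Ref.~\cite{rgz}. In this approximation, which ignores the LS's outside the cluster, the portion of $k$-fold peaks falls no faster than exponentially in $k$.

All these results concern equilibrium. A $k$-fold transition rearranges a whole cluster and should be slow. The measurements of Ref.~\cite{zhit} showed no slowing when peaks merged, and we do not claim to explain them. The constants in (\ref{2}) and (\ref{23}) have not been optimized, and the clusters used for (\ref{3}) involve widely separated lengths. We have determined neither the best ratio $k/N$ in an unlimited island, which is at least $1/5$, nor the exact coefficient in (\ref{3}) for $R\sim d$.

To summarize, a gate changes the growth of the largest bunch from $\sqrt N$, which is the form of (\ref{2}) for $R\lesssim d$, to $N$. For large $N$, a bunch proportional to $N$ is possible precisely when the area of the island is of order $d^2N\ln N$ or more. With one LS per area $d^2$, the largest bunch is of order $N/\sqrt{\ln N}$. The logarithm is the one that makes a $1/r^3$ repulsion destroy first-order transitions in two dimensions, as argued by Spivak and Kivelson \cite{sk} and proved for lattice models by Biskup, Chayes and Kivelson \cite{bck}. Equations (\ref{2})--(\ref{5}) give the largest density jump that survives this effect in a finite island, whatever the arrangement of the LS's.

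\end{document}
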